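# Sharp ranges for Dehaye's averages over the classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehaye showed that inserting a character χ_γ into a multiplicative average over Sp(2n) or SO(m) asymptotically multiplies it by a Schur function. He assumed that the logarithm of the symbol is fixed and has an absolutely convergent Fourier series. We prove his theorem for complex symbols whose modulus is only in the Szegő class and whose phase is at distance less than π/2 from a continuous function. The constant π/2 is optimal. We also prove it, with exponentially small error and growing γ, for analytic log-symbols of size n, up to a sharp threshold. Finally, we extend his formula for moments of traces, in asymptotic form, from degree of order n to degree of order n². For bounded parts we show that it then breaks down along a staircase.

## 1. Results

### 1.1 Notation

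Let G be one of the following groups, and let 𝔼 denote its Haar average.

| G | Λ(z) | M | ι | η_j for even j |
|---|---|---|---|---|
| Sp(2n) | 1−z² | 2n+2 | −1 | −1 |
| SO(2n+1) | 1−z | 2n+1 | −1 | +1 |
| SO(2n) | 1 | 2n | +1 | +1 |

Put $\eta_j=0$ for odd $j$. An element $g\in G$ has eigenvalues $z_1^{\pm1},\dots,z_n^{\pm1}$, together with 1 for SO(2n+1). Write $p_j=\operatorname{tr}g^j$ and $p_\lambda=\prod_i p_{\lambda_i}$. For a partition $\gamma$ of length $\ell(\gamma)<n$, let $\chi_\gamma$ be the irreducible character of highest weight $\gamma$.

Let $f$ be an integrable function on the unit circle that is even, meaning $f(z)=f(\bar z)$. Let $c_j$ be its Fourier coefficients. Define
$$R_n(\gamma;c)=\frac{\mathbb E\big[\chi_\gamma\prod_{i=1}^n e^{f(z_i)}\big]}{\mathbb E\big[\prod_{i=1}^n e^{f(z_i)}\big]},\qquad s_\gamma[c]=\det(h_{\gamma_i-i+l})_{i,l\le\ell(\gamma)},$$
where $\sum_k h_kz^k=\exp\sum_{j\ge1}c_jz^j$. Thus $s_\gamma[c]$ is the Schur function with its $j$th power sum set to $jc_j$.

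Let $X_j=\sqrt j\,N_j+\eta_j$, where the $N_j$ are independent standard normals. If $\lambda$ has $a_j$ parts equal to $j$, put
$$\mu(\lambda)=\prod_j\mathbb E X_j^{a_j}.$$
This is Dehaye's signed count of matchings, $\operatorname{sgn}(\lambda)^\epsilon g(\lambda)$.

### 1.2 Previous results

**The ratio theorem.** Dehaye's main theorem [D, Theorem 3] says that $R_n(\gamma;c)\to s_\gamma[c]$ when $\gamma$ and $f$ are fixed and $\sum|c_j|<\infty$.

- The unitary version is due to Bump–Diaconis [BD] and Tracy–Widom [TW]. Petrov [P] gives Fredholm identities for the unitary minors when $f\in C^\alpha$, $\alpha>1/2$.
- García-García and Tierz [GT] give Schur expansions and treat two characters for all the classical groups.
- Related asymptotics of orthogonal polynomials are known for positive Szegő weights [Sz], complex Dini-smooth weights [BY] and Fisher–Hartwig weights [DIK]. Magnus [Ma] treats continuous nonvanishing complex multiples of a positive weight.
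- Unitary character averages with $f$ of size $n$ have been studied in physics, for example in [O].

**The moment formula.** Diaconis and Shahshahani [DS] proved that $\mathbb Ep_\lambda=\mu(\lambda)$ for small $|\lambda|$. This is reproved in [D, Theorem 1] for $|\lambda|\le n$.

- Hughes and Rudnick [HR] obtained the full range of equality, $|\lambda|<M$.
- Entin and Pirani [EP] found the correction for Sp(2n) when $|\lambda|\le4n+1$. Exact unitary formulas beyond the stable range appear in [B+, I].
- Courteaut and Johansson [CJ] proved total variation bounds on the scale $e^{-O(n\log n)}$. These do not control moments of degree $n^2$, which come from much rarer events.
- For $\lambda=(1^k)$, the scale $k\asymp n^2$ is understood through monotone subsequences of involutions [R, BR].

### 1.3 New results

**Theorem A (rough symbols).** Let $f=u+iv$ be even, with $u$ and $v$ real. Suppose that

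1. $u$ and $e^u|\Lambda|^2$ are integrable;
2. $\|v-v_0\|_\infty<\pi/2$ for some continuous real function $v_0$.

Then the denominator of $R_n$ is nonzero for large $n$, and $R_n(\gamma;c)\to s_\gamma[c]$ for every $\gamma$. The statement is false with $\le\pi/2$ in place of $<\pi/2$.

Condition 1 says only that the coefficients $c_j$ and the averages exist. The theorem covers every continuous $f$, so it contains Dehaye's. It also allows an arbitrary Szegő modulus together with phase jumps smaller than $\pi$, or with a nowhere continuous phase. For real $f$ the analytic input is Szegő's classical theorem, and the case of continuous $v$ is close to [Ma]. The new analytic step is Lemma 1.

Next let $f$ depend on $n$. Fix $s_0>0$ and put $\|c\|_*=\sum_{j\ge1}|c_j|e^{js_0}$. For a real sequence $\tau$ with $\|\tau\|_*<\infty$, put
$$\rho_\tau(\theta)=1+\sum_{j\ge1}j\tau_j\cos j\theta .$$

**Theorem B (large symbols and large partitions).**

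(i) Suppose $\min\rho_\tau>0$. There is $\delta>0$ such that, for all large $n$, all complex $c$ with $\|c-n\tau\|_*\le\delta n$, and all $0<t\le\delta$,
$$\sum_{\ell(\gamma)<n}t^{2|\gamma|}\big|R_n(\gamma;c)-s_\gamma[c]\big|^2\le e^{-\delta n}\sum_{\ell(\gamma)<n}t^{2|\gamma|}\big|s_\gamma[c]\big|^2 .$$
In particular, $|R_n(\gamma;c)-s_\gamma[c]|\le Cn^{|\gamma|}e^{-\delta n/2}$ for all such $\gamma$ simultaneously.

(ii) Suppose $\min\rho_\tau<0$ and $c=n\tau$. There are $J$ and $\delta>0$ such that, for all large $n$,
$$\max_{|\gamma|\le J}|R_n(\gamma;c)-s_\gamma[c]|\ge\delta n.$$

The weights $t^{2|\gamma|}|s_\gamma[c]|^2$ are those of a Schur measure of mean size $\sum j^2t^{2j}|c_j|^2$. This has order $n^2$ when $c=n\tau\ne0$ and $t$ is fixed. The threshold is of Gross–Witten type [GW].

For the moments, put
$$S(\lambda)=\sum_j\sqrt{ja_j},\qquad \mu^*(\lambda)=\prod_j\mu_j^*(a_j).$$
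Here $\mu^*_j(a)=|\mathbb EX_j^a|$, except when $j$ and $a$ are both odd. In that case this moment vanishes, and we set $\mu_j^*(a)=\mathbb E|X_j|^a$. Thus $\mu^*(\lambda)=|\mu(\lambda)|$ whenever $\mu(\lambda)\neq0$.

**Theorem C (moments up to degree n²).**

(i) There is an absolute constant $C$ with the following property. Let $\lambda$ have largest part $m$ and $d$ distinct part sizes. If $0<\epsilon<1$ and $S(\lambda)\le(1-\epsilon)n$, then
$$|\mathbb Ep_\lambda-\mu(\lambda)|\le(e^K-1)\,\mu^*(\lambda),\qquad K=\frac{C^d\,m}{\sqrt\epsilon}\exp\Big(-\frac{\epsilon^{3/2}n}{6m}\Big).$$

(ii) For every large $n$ there is $\lambda$ with $m=O(\sqrt n)$, $S(\lambda)=O(n^{3/4})$, $|\mu(\lambda)|=1$ and $|\mathbb Ep_\lambda-\mu(\lambda)|\ge1$.

Since $d\le m$, the quantity $K$ tends to zero uniformly for $m\le\delta(\epsilon)\sqrt n$. By (ii), the order $\sqrt n$ is optimal. Since $S(\lambda)^2\le d|\lambda|$, part (i) applies whenever $|\lambda|\le(1-\epsilon)^2n^2/d$.

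**Theorem D (the transition).** Fix $m$. Let $\lambda=\lambda^{(n)}$ have parts at most $m$, with $\mu(\lambda)\ne0$ and $\sqrt{ja_j}/n\to\alpha_j\in[0,\infty)$. For $\sigma\in\{\pm1\}^m$ put
$$\rho^\sigma(\theta)=1+\sum_{j\le m}\sigma_j\alpha_j\cos j\theta .$$
Assume $\min\rho^\sigma\ne0$ for every $\sigma$. Let $\Sigma$ be the set of $\sigma$ with $\sigma_j=\eta_j$ for all even $j$. Then
$$\frac{\mathbb Ep_\lambda}{\mu(\lambda)}\longrightarrow\frac{\#\{\sigma\in\Sigma:\min\rho^\sigma>0\}}{\#\Sigma}.$$

For Sp(2n), the limit is 1 exactly when $\sum\alpha_j<1$, as one sees by taking all $\sigma_j=-1$ and $\theta=0$. The same holds for the orthogonal groups when all parts are odd. So the threshold $S(\lambda)=n$ in Theorem C is optimal.

For example, take $\lambda=(1^a3^b)$ with $a,b$ even and $\alpha_1=\alpha_3=\alpha$. We have $\max|\cos\theta+\cos3\theta|=2$ and $\max|\cos\theta-\cos3\theta|=8/(3\sqrt3)$. The limit is therefore 1 for $\alpha<1/2$, it is $1/2$ for $1/2<\alpha<3\sqrt3/8$, and it is 0 for $\alpha>3\sqrt3/8$.

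We do not treat the critical cases $\min\rho=0$, or unbounded phases in Theorem A.

Throughout we use Weyl's integration formula. With $x_i=z_i+z_i^{-1}$ and $W$ the Weyl group, the density of $(z_1,\dots,z_n)$ relative to the uniform probability measure is
$$|W|^{-1}\prod_{i<l}(x_i-x_l)^2\prod_i|\Lambda(z_i)|^2. \tag{1}$$

## 2. Proof of Theorem A

Integrals in this section are means over the unit circle, and $H^p$ denotes the Hardy space. Subtracting a constant, assume $c_0=0$. Symmetrizing, assume that $v_0$ is even. For an integrable function $k$ write $k_+(z)=\sum_{j\ge1}\hat k_jz^j$. Put
$$w=e^u|\Lambda|^2,\qquad b=e^{iv},\qquad D=\Lambda e^{u_+},\qquad B=e^{iv_+}.$$
Then $D(0)=B(0)=1$, and $D$ is an outer function in $H^2$. Almost everywhere on the circle,
$$w=|D|^2=D(z)D(\bar z),\qquad b=B(z)B(\bar z).$$

We also have $B^{\pm1}\in H^2$. To see this, write $v=v_1+v_2$, with $v_1$ a real trigonometric polynomial and $\|v_2\|_\infty<\pi/2$. Then $B^{\pm2}$ is a bounded analytic function times an analytic function with values in the sector $|\arg|\le\|v_2\|_\infty$. The modulus of the second factor is at most a constant times its real part, so that factor lies in $H^1$.

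Let $\mathcal P_n$ be the space of complex polynomials of degree less than $n$ in $x=z+z^{-1}$. Put
$$[Q,Q']=\int QQ'\,bw,\qquad \|Q\|=\|QD\|_2 .$$
For a polynomial $a(z)$ of degree less than $n$, put $\mathcal S_na=z^{-n}a(z)+z^na(1/z)$. It lies in $\mathcal P_n$ if $a(0)=0$, and it is monic of degree $n$ in $x$ if $a(0)=1$. Also $\|\mathcal S_na\|\le2\|a\|$. For $Q\in\mathcal P_n$ we have $z^nQD\in zH^2$, and evenness gives
$$[Q,\mathcal S_na]=2\int (z^nQD)(z)\;b(z)\;(aD)(\bar z). \tag{2}$$

The next argument follows the pattern of the finite section method for Toeplitz operators [BS], but needs no regularity of $w$.

**Lemma 1.** There is $\kappa>0$ such that, for all large $n$ and all $Q\in\mathcal P_n$,
$$\sup\{|[Q,Q']|:Q'\in\mathcal P_n,\ \|Q'\|\le1\}\ge\kappa\|Q\|.$$

*Proof.* Suppose not. Then along a subsequence there are unit vectors $Q_n\in\mathcal P_n$ for which the supremum tends to 0. Passing to a further subsequence, $F_n=z^nQ_nD$ converges weakly to some $F\in zH^2$.

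By (2), $\int F\,b\,(aD)(\bar z)=0$ for every polynomial $a$ with $a(0)=0$. By Beurling's theorem, these products $aD$ are dense in $zH^2$. Hence $Fb\in\overline{H^2}$. It follows that
$$FB=Fb/B(\bar z)\in zH^1\cap\overline{H^1}=\{0\},$$
so $F=0$. Thus each fixed Taylor coefficient of $F_n$ tends to 0, and the same holds for $z^nQ_n=F_n/D$. Equivalently, for each fixed $k$, the coefficients of $z^{\pm(n-k)}$ in $Q_n$ tend to 0.

Approximating $e^{-iv_0}$ uniformly, choose a polynomial $\phi$ in $x$ with $\operatorname{Re}(b\phi)\ge\delta>0$ almost everywhere. The even Laurent polynomial $\phi\overline{Q_n}$ has boundedly many terms $z^{\pm k}$ with $k\ge n$, and their coefficients tend to 0. Deleting these terms gives $Q'_n\in\mathcal P_n$ with $\|Q_n'-\phi\overline{Q_n}\|\to0$. The norms $\|Q'_n\|$ are bounded, and
$$\operatorname{Re}[Q_n,Q_n']=\int|Q_n|^2\operatorname{Re}(b\phi)\,w+o(1)\ge\delta+o(1).$$
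This is a contradiction. ∎

So for large $n$ the form is nondegenerate on $\mathcal P_n$. Hence there is a unique monic polynomial $P_n$ of degree $n$ in $x$ with $[P_n,\mathcal P_n]=0$.

**Lemma 2.** The Taylor coefficients of $z^nP_n$ converge to those of $1/(DB)=e^{-f_+}/\Lambda$.

*Proof.* Let $\epsilon>0$. By Beurling's theorem there is a polynomial $a$ with $\|aD-1/B\|_2\le\epsilon$. We may arrange $a(0)=1$, since $D(0)=B(0)=1$ and evaluation at 0 is continuous.

Replacing $aD$ by $1/B$ in (2) gives $2\int z^nQDB$. This vanishes, because the integrand lies in $zH^1$. Hence $|[Q,\mathcal S_na]|\le2\epsilon\|Q\|$ for all $Q\in\mathcal P_n$. Applying Lemma 1 to $\mathcal S_na-P_n\in\mathcal P_n$ gives
$$\|z^n(\mathcal S_na-P_n)D\|_2\le2\epsilon/\kappa .$$
Now $z^n\mathcal S_na=a+O(z^{2n-\deg a})$. So each fixed Taylor coefficient of $z^nP_nD-1/B$ is eventually at most $(1+2/\kappa)\epsilon$ in modulus. Let $\epsilon\to0$ and divide by $D$. ∎

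*Proof of Theorem A.* Define monic polynomials $q_k$ in $x$ by $q_0=1$ and
$$z^kq_k=\frac{1+\iota z^{2k+\deg\Lambda}}{\Lambda(z)}\qquad(k\ge1).$$
Weyl's character formula reads
$$\chi_\gamma=\frac{\det(q_{\gamma_i+n-i}(x_l))}{\det(x_l^{n-i})}.$$
By (1) and Andréief's identity,
$$R_n(\gamma;c)=\frac{\det\big([q_{\gamma_i+n-i},x^{n-l}]\big)_{i,l\le n}}{\det\big([q_{n-i},x^{n-l}]\big)_{i,l\le n}}. \tag{3}$$
The denominator here is a nonzero multiple of the denominator of $R_n$. By Lemma 1 it is nonzero for large $n$.

Put $\ell=\ell(\gamma)$ and $L=\gamma_1+\ell$. For large $k$ write
$$q_k\equiv\sum_{r=0}^Lh_r^{(k)}P_{k-r}\pmod{\mathcal P_{k-L}},$$
and put $h_r^{(k)}=0$ for $r<0$. Multiplying by $z^k$ gives
$$1/\Lambda\equiv\sum_{r=0}^Lh^{(k)}_rz^r\,(z^{k-r}P_{k-r})\pmod{z^{L+1}}.$$
This is a unitriangular linear system for the $h_r^{(k)}$. By Lemma 2, its solution converges to the Taylor coefficients of $e^{f_+}$. That is, $h_r^{(k)}\to h_r$.

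Let $\Pi$ be the projection onto $\mathcal P_n$ defined by $[Q-\Pi Q,\mathcal P_n]=0$. It kills $P_k$ for $k\ge n$. The ratio (3) is the determinant of the vectors $\Pi q_{\gamma_i+n-i}$ in any basis of monic polynomials of degrees $n-1,\dots,0$. In the basis $P_{n-1},\dots,P_{n-\ell},q_{n-\ell-1},\dots,q_0$, their matrix is block triangular with an identity block of size $n-\ell$. Therefore
$$R_n(\gamma;c)=\det\big(h^{(\gamma_i+n-i)}_{\gamma_i-i+l}\big)_{i,l\le\ell}\longrightarrow s_\gamma[c].$$

For sharpness, take $f=i\pi\mathbf 1_{\operatorname{Re}z>0}$ and $v_0=\pi/2$. Then $e^f$ is real, so $R_n((1);c)$ is real whenever it is defined. But $s_{(1)}[c]=c_1=i$. ∎

## 3. A series for the generating function

For $c$ with $\|c\|_*<\infty$ put
$$\Phi_c=e^{\sum_{j\ge1} c_jp_j},\qquad Z(c)=e^{\sum_{j\ge1}(jc_j^2/2+\eta_jc_j)},\qquad \Delta_n(c)=\frac{\mathbb E\Phi_c}{Z(c)} .$$
Then $R_n(\gamma;c)=\mathbb E[\chi_\gamma\Phi_c]/\mathbb E\Phi_c$, and $Z$ is the moment generating function of $(X_j)$.

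We use the identity of Basor and Ehrhardt [BE]; see [CJ, §1] for its translation to the groups. If $\sum_k\psi_kz^k=\exp\sum_jc_j(z^{-j}-z^j)$, then
$$\Delta_n(c)=\det(I+\iota H),\qquad H=(\psi_{M+k+l})_{k,l\ge0}. \tag{4}$$
Courteaut and Johansson used (4) to recover the moments for $|\lambda|<M$.

Let $0<s\le s_0$. If $c$ is finitely supported, any $s>0$ is allowed. Write $\oint$ for the mean over the circle $|\zeta|=e^{-s}$ in each variable, and put $\Psi(\zeta)=\exp\sum_jc_j(\zeta^j-\zeta^{-j})$. Then $H_{kl}=\oint\zeta^k\,\zeta^M\Psi(\zeta)\,\zeta^l$. This factors $H$ as a product of two Hilbert–Schmidt operators through $L^2$ of that circle. Exchanging the factors and expanding the Fredholm determinant gives
$$\Delta_n(c)=\sum_{r\ge0}\frac{\iota^r}{r!}\oint\mathcal C(\zeta)\prod_{i=1}^r\zeta_i^M\Psi(\zeta_i),\qquad\mathcal C(\zeta)=\det\Big(\frac1{1-\zeta_i\zeta_l}\Big)_{i,l\le r}. \tag{5}$$

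The following is an electrostatic inequality in the style of Onsager's.

**Lemma 3.** Let $\theta_i=\arg\zeta_i$ and $Y_j=\sum_{i\le r}\sin j\theta_i$. Then
$$|\mathcal C(\zeta)|\le(1-e^{-2s})^{-r}\exp\Big(-2\sum_{j\ge1}\frac{e^{-2js}}jY_j^2\Big).$$

*Proof.* Cauchy's formula gives $\mathcal C=\prod_{i<l}(\zeta_i-\zeta_l)^2/\prod_{i,l}(1-\zeta_i\zeta_l)$. In the unit disc, $|\zeta_i-\zeta_l|\le|1-\zeta_i\bar\zeta_l|$. Hence
$$|\mathcal C|\le(1-e^{-2s})^{-r}\prod_{i,l}\frac{|1-\zeta_i\bar\zeta_l|}{|1-\zeta_i\zeta_l|}.$$
Expand the logarithms and use $\cos j(\theta_i-\theta_l)-\cos j(\theta_i+\theta_l)=2\sin j\theta_i\sin j\theta_l$. ∎

**Lemma 4.** If $\min\rho_\tau>0$, there is $\delta_0>0$ such that, for all large $n$,
$$|\Delta_n(c)-1|\le e^{-\delta_0n}\qquad\text{whenever }\|c-n\tau\|_*\le\delta_0n.$$

*Proof.* For $\zeta=e^{-s+i\theta}$, since $M\ge2n$,
$$\log|\zeta^M\Psi(\zeta)|\le-2n\Big(s+\sum_j\tau_j\sinh(js)\cos j\theta\Big)+2\|c-n\tau\|_* .$$
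The bracket equals $s\rho_\tau(\theta)+O(s^3)$, uniformly in $\theta$. Fix $s$ and $\delta_0>0$ so that it is at least $2\delta_0$. Then $|\zeta^M\Psi|\le e^{-2\delta_0n}$. By (5) and Lemma 3,
$$|\Delta_n(c)-1|\le\exp\big(e^{-2\delta_0n}/(1-e^{-2s})\big)-1,$$
which proves the claim. ∎

**Lemma 5.** If $\min\rho_\tau<0$, there are reals $T_1,\dots,T_J$ and $\delta>0$ such that, for all large $n$ and all $g\in G$,
$$\sum_{j=1}^JT_j\,(p_j(g)-nj\tau_j)\ge\delta n.$$

*Proof.* A symmetrized Fejér kernel gives $T(\theta)=T_0+2\sum_{j=1}^JT_j\cos j\theta\ge0$ such that the mean of $T\rho_\tau$ is negative. That mean is $T_0+\sum_jT_j\,j\tau_j$. On the other hand,
$$0\le\sum_{i\le n}T(\arg z_i)=nT_0+\sum_{j=1}^JT_j\,p_j(g)+O(1).$$
Subtracting $n$ times the mean gives the claim. ∎

## 4. Proof of Theorem B

Let $y=(y_1,\dots,y_{n-1})$ with $|y_i|<1$, and put $c'_j=\frac1j\sum_iy_i^j$. The Cauchy identity of Weyl and Littlewood (see [KT]) states that
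$$\Phi_{c'}(g)=\prod_i\det(1-y_ig)^{-1}=Z(c')\sum_{\ell(\gamma)<n}s_\gamma(y)\chi_\gamma(g). \tag{6}$$
Here $Z(c')$ equals $\prod_{i<l}(1-y_iy_l)^{-1}$ for Sp and $\prod_{i\le l}(1-y_iy_l)^{-1}$ for SO. Summed by degree, the series converges uniformly in $g$ and locally uniformly in $y$.

Multiply (6) by $\Phi_c$ and average. The ordinary Cauchy identity gives
$$\frac{Z(c+c')}{Z(c)Z(c')}=e^{\sum jc_jc'_j}=\sum_{\ell(\gamma)<n} s_\gamma(y)s_\gamma[c].$$
So, whenever $\Delta_n(c)\neq0$,
$$\sum_{\ell(\gamma)<n}s_\gamma(y)\big(R_n(\gamma;c)-s_\gamma[c]\big)=\Big(\frac{\Delta_n(c+c')}{\Delta_n(c)}-1\Big)\sum_{\ell(\gamma)<n}s_\gamma(y)s_\gamma[c]. \tag{7}$$

(i) Let $y$ be $t$ times the spectrum of $U\in \mathrm U(n-1)$. Then $\|c'\|_*\le n\sum_j(te^{s_0})^j/j$. Choose $\delta\le\delta_0/2$ so small that this is at most $\delta_0n/2$ for all $t\le\delta$.

Lemma 4 then applies to both $c$ and $c+c'$. So $\Delta_n(c)\ne0$, and for large $n$ the first factor on the right of (7) has modulus at most $3e^{-\delta_0n}\le e^{-\delta n/2}$. Take squared $L^2$ norms over $\mathrm U(n-1)$. Orthonormality of the Schur functions gives the stated inequality.

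For the last assertion take $t=1/n$. Then $\sum_\gamma t^{2|\gamma|}|s_\gamma[c]|^2=\exp\sum_jjt^{2j}|c_j|^2$ is bounded, because $\|c\|_*=O(n)$.

(ii) For $\gamma\vdash j$, let $\xi_\gamma$ be the value of the symmetric group character indexed by $\gamma$ on a $j$-cycle. For $j<n$, comparing coefficients of the monomial $c'_j$ in $\Phi_{c'}/Z(c')$ gives, by (6),
$$p_j-\eta_j=\sum_{\gamma\vdash j}\xi_\gamma\chi_\gamma.$$
Also $jc_j=\sum_{\gamma\vdash j}\xi_\gamma s_\gamma[c]$. Hence
$$\sum_{\gamma\vdash j}\xi_\gamma\big(R_n(\gamma;c)-s_\gamma[c]\big)=\frac{\mathbb E[(p_j-nj\tau_j)\Phi_c]}{\mathbb E\Phi_c}-\eta_j .$$
Multiply by $T_j$ and sum over $j\le J$. Since $\Phi_c>0$, Lemma 5 shows that the right side is at least $\delta n-O(1)$. The left side is a fixed linear combination of the errors with $|\gamma|\le J$. This proves (ii). ∎

## 5. Proof of Theorem C

**Lemma 6.** Let $a,j\ge1$, and put $\beta=\sqrt{a/j}$ and $A=(a/e)^{a/2}$. Put $\omega=1$ for even $a$, and $\omega=\min(1,\beta)$ for odd $a$. There is an absolute constant $C_0\ge1$ such that
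$$\mu_j^*(a)\ge C_0^{-1}\,\omega\, j^{a/2}A\,e^{|\eta_j|\beta} \tag{8}$$
and, for all $w\in\mathbb C$,
$$|\mathbb E(X_j+w)^a|\le C_0\,\mu_j^*(a)\,(1+|w|)\exp\Big(\beta|\operatorname{Re}w|+\frac{(\operatorname{Im}w)^2}{3j}\Big). \tag{9}$$

*Proof.* On $[\sqrt a,\sqrt a+1]$ we have $x^ae^{-x^2/2}\ge A/e$. Indeed, the logarithm of the left side is stationary at $\sqrt a$ and has second derivative at least $-2$ on this interval. For odd $j$ we have $\mu^*_j(a)=j^{a/2}\mathbb E|N_j|^a$, and (8) follows. For even $j$,
$$\mu_j^*(a)=\frac{j^{a/2}e^{-1/(2j)}}{\sqrt{2\pi}}\int_0^\infty x^ae^{-x^2/2}\big(e^{x/\sqrt j}+(-1)^ae^{-x/\sqrt j}\big)\,dx .$$
The bracket is nonnegative, and it is at least $\omega e^\beta/2$ for $x\ge\sqrt a$. This gives (8).

Let $\Gamma(\xi)=\mathbb E(N_j+\xi)^a$. This is $a!$ times the coefficient of $z^a$ in $e^{z^2/2+z\xi}$. On $|z|=\sqrt a$, with $y=\operatorname{Im}z$,
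$$\begin{aligned}\operatorname{Re}\Big(\frac{z^2}2+z\xi\Big)&\le\frac a2+\sqrt a\,|\operatorname{Re}\xi|-y^2-y\operatorname{Im}\xi\\&\le\frac a2+\sqrt a\,|\operatorname{Re}\xi|+\frac{(\operatorname{Im}\xi)^2}3-\frac{y^2}4 .\end{aligned}$$
The mean of $e^{-y^2/4}$ over this circle is $O(a^{-1/2})$. Stirling's formula gives $a!\,e^{a/2}a^{-a/2}=O(\sqrt a\,A)$. So Cauchy's formula yields
$$|\Gamma(\xi)|+a^{-1/2}|\Gamma'(\xi)|\le CA\exp\big(\sqrt a\,|\operatorname{Re}\xi|+(\operatorname{Im}\xi)^2/3\big).$$
If $a$ is odd, then $\Gamma(0)=0$. Integrating $\Gamma'$ from 0 to $\xi$ shows that the bound for $|\Gamma(\xi)|$ then holds with the extra factor $\min(1,\sqrt a\,|\xi|)$.

Now take $\xi=(\eta_j+w)/\sqrt j$, so that $\mathbb E(X_j+w)^a=j^{a/2}\Gamma(\xi)$. We have $\min(1,\sqrt a|\xi|)\le\min(1,\beta)(1+|w|)$ and $\sqrt a|\operatorname{Re}\xi|\le\beta(|\eta_j|+|\operatorname{Re}w|)$. Comparing with (8) gives (9), after enlarging $C_0$. ∎

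*Proof of Theorem C(i).* Take $s=\sqrt\epsilon/(6m)$ and $c=(c_1,\dots,c_m)$. Put $w_j=\sum_{i\le r}(\zeta_i^j-\zeta_i^{-j})$. Then
$$Z(c)\prod_i\Psi(\zeta_i)=\mathbb E\exp\sum_jc_j(X_j+w_j).$$
By Lemma 3, the series (5) converges locally uniformly in $c\in\mathbb C^m$. So we may multiply it by $Z(c)$ and differentiate termwise at $c=0$:
$$\mathbb Ep_\lambda=\mu(\lambda)+\sum_{r\ge1}\frac{\iota^r}{r!}\oint\mathcal C(\zeta)\prod_{i=1}^r\zeta_i^M\prod_j\mathbb E(X_j+w_j)^{a_j}. \tag{10}$$
For $j\le m$ we have $js\le1/6$, and
$$|\operatorname{Re}w_j|\le2r\sinh (js),\qquad\operatorname{Im}w_j=2\cosh(js)\,Y_j,\qquad|w_j|\le3r .$$

Apply (9) to the $d$ factors with $a_j\geq1$. For $0\le x\le1/6$ we have $\frac43\cosh^2x\le1.38\le2e^{-2x}$. Hence the factors $\exp((\operatorname{Im}w_j)^2/3j)$ are absorbed by the exponential in Lemma 3. This removes all growth that is quadratic in $r$ from the exponent.

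Also $C_0(1+3r)\le(4C_0)^r$ and $1-e^{-2s}\ge s$. So the $r$th integrand in (10) has modulus at most $\mu^*(\lambda)K_0^r$, where
$$K_0=\frac{(4C_0)^d}{s}\exp\Big(-2ns+2\sum_j\sqrt{a_j/j}\,\sinh (js)\Big).$$
Finally $\sinh (js)\le js(1+\epsilon/36)$. The exponent is therefore at most
$$-2ns+2ns(1+\epsilon/36)(1-\epsilon)\le-\epsilon ns .$$
Thus $K_0\le K$ with $C=24C_0$. Summing over $r$ proves (i). ∎

*Proof of Theorem C(ii).* Set $c_j=0$ for odd $j$, and give $c_j$ degree $j$. Let $E_k$ be the coefficient of $z^k$ in $\exp(-\sum c_jz^j)$. Then $\psi_k=0$ for odd $k$, and $\psi_k$ equals $E_k$ plus terms of higher degree for even $k>0$.

Expand (4) in principal minors. The minor with indices $k_1<\dots<k_r$ has only terms of degree at least $rM+2\sum k_i$. So the lowest-degree part of $\mathbb E\Phi_c-Z(c)$ is $\iota E_M$ if $M$ is even, and $-E_{M+1}^2$ if $M$ is odd.

Let $\lambda$ have distinct even parts. Then $|\mu(\lambda)|=1$, and $\mathbb Ep_\lambda-\mu(\lambda)$ is the coefficient of $\prod_i c_{\lambda_i}$ in $\mathbb E\Phi_c-Z(c)$.

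- If $M$ is even and $|\lambda|=M$, this coefficient is $\pm1$.
- If $M$ is odd and $|\lambda|=2M+2$, its modulus is the number of sets of parts with sum $M+1$.

Put $L=\lceil M/2\rceil$. For any $k\ge1$, $L$ is a sum of $k$ distinct integers in $[L/k-k,\,L/k+k]$: take $k$ consecutive integers with the largest sum not exceeding $L$, and raise the top few by one. For large $n$, the choices $k=\lfloor\sqrt L/2\rfloor$ and $k=\lfloor\sqrt L/4\rfloor$ give two disjoint sets of positive integers, all $O(\sqrt n)$.

Double their elements. Form $\lambda$ from one set if $M$ is even, and from both if $M$ is odd. Then the coefficient above has modulus at least 1, and $S(\lambda)\le\sqrt{d|\lambda|}=O(n^{3/4})$. ∎

## 6. Proof of Theorem D

We need a form of the standard large deviation upper bound for log-gases.

**Lemma 7.** Fix $J$. Uniformly for real $c=(c_1,\dots,c_J)$ of size $O(n)$,
$$\Delta_n(c)\le\exp\Big(o(n^2)-\min_{g\in G}\sum_{j\le J}\frac{(p_j(g)-jc_j)^2}{2j}\Big).$$

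*Proof.* In (1) we have $(x_i-x_l)^2=|1-z_iz_l|^2|1-z_i\bar z_l|^2$. For $0<q<1$ and $|z|=1$, we have $|1-z|^2\le|1-qz|^2/q$. So the density (1) is at most
$$C_q^n\,q^{-n^2}\prod_{i,l}|1-qz_iz_l|\,|1-qz_i\bar z_l|=C_q^n\,q^{-n^2}\exp\Big(-\sum_{j\ge1}\frac{q^j\tilde p_j^{\,2}}{2j}\Big),$$
where $\tilde p_j=\sum_i(z_i^j+z_i^{-j})$. Here $|\tilde p_j-p_j|\le1$ and $|\tilde p_j|\le2n$.

Drop the terms with $j>J$ and let $q\to1$ slowly with $n$. The density is then uniformly at most $\exp(o(n^2)-\sum_{j\le J}p_j^2/2j)$. Multiply by $\Phi_c/Z(c)$, complete the squares and integrate. ∎

*Proof of Theorem D.* Put $\beta_j=\sqrt{a_j/j}$. If $a_j=0$, let $\nu_j$ be the unit mass at 0. Otherwise let $\nu_j$ be the complex measure on the circle $|c_j|=\beta_j$ with density
$$\frac{a_j!}{\mathbb EX_j^{a_j}}\;c_j^{-a_j}\,e^{jc_j^2/2+\eta_jc_j}$$
relative to the uniform probability measure. Put $\nu=\nu_1\otimes\dots\otimes\nu_m$. By Cauchy's formula, each $\nu_j$ has total mass 1, and
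$$\frac{\mathbb Ep_\lambda}{\mu(\lambda)}=\int\Delta_n\,d\nu .$$

By Stirling's formula and (8), in which $\omega\ge m^{-1/2}$, the density of $\nu_j$ has modulus at most
$$Cn\exp\big(-j(\operatorname{Im}c_j)^2+\eta_j\operatorname{Re}c_j-|\eta_j|\beta_j\big)\le Cn\,e^{-j(\operatorname{Im}c_j)^2}. \tag{11}$$
Since $|\mathbb E\Phi_c|\le\mathbb E\Phi_{\operatorname{Re}c}$, we also have
$$|\Delta_n(c)|\le\Delta_n(\operatorname{Re}c)\,e^{\sum_jj(\operatorname{Im}c_j)^2/2}. \tag{12}$$

Let $I=\{j:\alpha_j>0\}$. Signs outside $I$ do not affect $\rho^\sigma$. For $\sigma\in\{\pm1\}^I$, let $\Omega_\sigma$ be the part of the torus on which $\sigma_j\operatorname{Re}c_j>0$ for all $j\in I$. Put $\tau_j=\sigma_j\alpha_j/j$ for $j\in I$ and $\tau_j=0$ otherwise, so that $\rho_\tau=\rho^\sigma$. We claim that
$$\int_{\Omega_\sigma}\Delta_n\,d\nu=\mathbf 1_{\{\min\rho^\sigma>0\}}\,\nu(\Omega_\sigma)+o(1). \tag{13}$$

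Fix a small $\delta>0$. Call $c\in\Omega_\sigma$ *near* if $\max_j|c_j-n\tau_j|\le\delta n$, and *far* otherwise.

We have $\beta_j=n\alpha_j/j+o(n)$ for all $j$, and $|c_j-\sigma_j\beta_j|\le\sqrt2\,|\operatorname{Im}c_j|$ for $j\in I$. So for large $n$, every far point has $|\operatorname{Im}c_j|\ge\delta n/2$ for some $j$. Lemma 7 gives $\Delta_n(\operatorname{Re}c)\le e^{o(n^2)}$. By (11) and (12), the integral of $1+|\Delta_n|$ against $|\nu|$ over the far points is at most $e^{-\delta^2n^2/8+o(n^2)}$.

For the near points there are two cases, provided $\delta$ is small enough.

- If $\min\rho^\sigma>0$, Lemma 4 gives $|\Delta_n-1|\le e^{-\delta_0n}$. The total variation of $\nu$ is $O(n^m)$ by (11), so (13) follows.
- If $\min\rho^\sigma<0$, Lemmas 5 and 7, with $J\ge m$, give $\Delta_n(\operatorname{Re}c)\le e^{-\delta'n^2}$ for some $\delta'>0$. By (11) and (12), the near points contribute $o(1)$, and (13) follows again.

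It remains to compute $\nu(\Omega_\sigma)=\prod_{j\in I}\nu_j(\sigma_j\operatorname{Re}c_j>0)$.

If $j$ is odd, then $a_j$ is even because $\mu(\lambda)\neq0$. So $\nu_j$ is invariant under $c_j\mapsto-c_j$, and each half-circle has mass exactly $1/2$.

If $j\in I$ is even, then by (11) the half-circle $\eta_j\operatorname{Re}c_j<0$ has variation at most $Cne^{-\beta_j}\to0$. So the half-circle with $\sigma_j=\eta_j$ has mass tending to 1.

Summing (13) over $\sigma$ proves the theorem. ∎
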